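\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Infinitely divisible laws on disconnected groups]{On infinitely divisible laws on disconnected groups\\ and their embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The embedding problem for infinitely divisible probability laws is solved for all discrete groups. Every such law is a translate of a compound Poisson law, and all of them are embeddable if and only if no element other than the identity has roots of all orders. The proof builds from the convolution roots an It\^{o} algebra without Brownian part. It also gives embedding up to a translation on every $p$-adic Lie group, and exact embedding on all closed linear groups over local fields of positive characteristic and on all compactly generated closed real linear groups. Two examples, one totally disconnected and one real linear, show that in general no translate need be embeddable.
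\end{abstract}
\maketitle

\section{Introduction}

A probability law on the real line which has convolution roots of all orders is the law at time one of a process with stationary independent increments. By the L\'{e}vy--Khinchin theorem this process consists of a drift, a Wiener part with $(\dd w)^2=\dd t$, and jumps assembled from compensated Poisson processes with $(\dd m)^2=\dd m+\dd t$. On the integers only the jumps remain. On the discrete group $\mathbb{Q}$ something else happens: the point mass at $1$ has roots of all orders, but it belongs to no continuous convolution semigroup.

A law $\mu$ on a locally compact group $G$ is \emph{infinitely divisible} if for each $n$ it is the $n$-th convolution power of a law on $G$. It is \emph{embeddable} if $\mu=\mu_1$ for a weakly continuous convolution semigroup $(\mu_t)_{t\ge0}$, where $\mu_0$ may be the Haar measure $\omega_F$ of any compact subgroup $F$. The group has the \emph{embedding property} if the first condition implies the second. The embedding problem asks which groups have this property and, when it fails, whether a translation of $\mu$ restores it, as it does on $\mathbb{Q}$.

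The problem goes back to B\"{o}ge \cite{Bo} for finite groups and to Parthasarathy \cite{Pa} for compact groups. The classical method, presented in \cite{He}, needs the roots and their powers to form a relatively compact set. Dani and McCrudden \cite{DM92,DM07} removed this requirement for connected linear Lie groups by conjugating the roots; see \cite{DGS} for further connected groups. Outside the range of the classical method, the results on disconnected groups known to us rest on matrix representations. Dani and Shah \cite{DS} proved the embedding property for finitely generated groups of matrices with algebraic entries. Embedding up to a translation was proved by Dani and McCrudden \cite{DM96} for discrete subgroups of $GL_d(\mathbb{R})$, and by Shah \cite{Sh} and McCrudden and Walker \cite{MW} for algebraic and linear $p$-adic groups.

We show that linearity is not needed. On an arbitrary discrete group every infinitely divisible law has the form
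\begin{equation}\label{poisson}
\mu=z\,\mathrm{e}^{-c}\Bigl(\omega_F+\sum_{j\ge1}\frac{\eta^{j}}{j!}\Bigr),
\end{equation}
where $F$ is a finite subgroup, $\eta$ is an $F$-bi-invariant positive measure of finite mass $c$, and the element $z$ has roots of all orders. So point masses are the only obstruction to the embedding property. In particular, all finitely generated linear groups over any field, all residually finite groups and all hyperbolic groups have it. Embedding up to a translation holds on a class of totally disconnected groups which contains all $p$-adic Lie groups. We also prove the embedding property for closed linear groups over local fields of positive characteristic and for compactly generated closed subgroups of $GL_d(\mathbb{R})$, and we disprove it for general closed subgroups of $GL_d(\mathbb{R})$.

One step of the proof can be phrased in the terms of Belavkin \cite{Be}. He describes a noise by its It\^{o} algebra, the algebra of its differentials with a positive functional giving their means. He shows that an identity element of the operator part of this algebra, a \emph{quotient identity}, splits it into a Poisson part and a Brownian part, the latter being annihilated by that element. On a totally disconnected group the natural candidate for such an identity is the indicator of the complement of a compact open subgroup. Our setting corresponds to the commutative case of the splitting, which is elementary. The work lies in showing that the roots define an It\^{o} algebra at all: they may escape to infinity, they need not commute with each other, and the candidate identity has to have a finite mean.

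In the next section we represent the roots in a semigroup in which their powers are relatively compact. This combines the shift compactness and compact semigroup arguments of \cite{Pa,He} with the observation, basic in the work of Dani and McCrudden, that a root controls the conjugates of $\mu$. Section 3 constructs the It\^{o} algebra and the decomposition. Section 4 contains the applications and the examples.

\section{Representations of convolution roots}

Locally compact groups are assumed second countable. The identity element is $1$, and \emph{bounded} means relatively compact. We write convolution as a product, identify $g$ with the point mass at $g$, and give the set $P(G)$ of laws the weak topology. Two elementary facts will be used often. If two of the families $\rho_i$, $\sigma_i$, $\rho_i\sigma_i$ are tight, so is the third. If the $\rho_i$ are tight and the $\rho_ih_i$ give mass at least $c>0$ to one compact set, then the elements $h_i$ are bounded.

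We fix a free ultrafilter on $\mathbb{N}$. All limits in $i$, including the symbol $o(\cdot)$, refer to it, and \emph{almost all $i$} means all $i$ in one of its sets. We freely discard the remaining indices. For a law $\mu$ on $G$, the letter $H$ always denotes the closed subgroup generated by $\supp\mu$. If $g$ normalizes $H$, we put $\iota_g(h)=ghg^{-1}$ for $h\in H$.

The first two lemmas are essentially known from the work of Dani and McCrudden.

\begin{lemma}\label{centres}
Let $\nu^n=\mu$ and $x\in\supp\nu$. Then $x$ normalizes $H$, $x^n\in H$, and $\nu^k$ is carried by $x^kH$. One can choose \emph{centres} $g_k\in x^kH$, $0\le k\le n$, so that the laws
\[
\nu^kg_k^{-1},\qquad g_k^{-1}\nu^k,\qquad g_k\mu g_k^{-1},\qquad g_k^{-1}\mu g_k,
\]
taken over all $n$, $\nu$ and $k$, form a tight family on $H$.
\end{lemma}

\begin{proof}
Products of $n$ elements of $S=\supp\nu$ form a dense subset of $\supp\mu$. Comparing $x^n$ with $x^{n-1}a$ and $ax^{n-1}$ gives $x^{-1}a,\,ax^{-1}\in H$ for $a\in S$. For $w=a_1\cdots a_n$ with $a_j\in S$, the elements
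\[
xwx^{-1}=(xa_1\cdots a_{n-1})(a_nx^{-1}),\qquad x^{-1}wx=(x^{-1}a_1)(a_2\cdots a_nx)
\]
therefore lie in $H$. This proves the first assertion.

Choose compact sets $B_\delta$ with $\mu(B_\delta)>1-\delta$, and put $B=B_{1/3}$. Since $\mu=\nu^k\nu^{n-k}=\nu^{n-k}\nu^k$, Fubini's theorem gives $b_\delta,b'_\delta$ such that $B_\delta b_\delta$ and $b'_\delta B_\delta$ have $\nu^k$-measure greater than $1-\delta$. Take $g_k$ in $\supp\nu^k\cap Bb_{1/3}\cap b'_{1/3}B$. For $\delta\le1/3$ the set $B_\delta b_\delta$ meets $Bb_{1/3}\subseteq BB^{-1}g_k$, so it lies in $B_\delta B_\delta^{-1}BB^{-1}g_k$. Thus the laws $\rho=\nu^kg_k^{-1}$ are tight. From $\nu^k\mu=\mu\nu^k$ we get $\rho\,(g_k\mu g_k^{-1})=\mu\rho$, so the laws $g_k\mu g_k^{-1}$ are tight too. The other two families are treated symmetrically.
\end{proof}

\begin{lemma}\label{linear}
Let $G$ be a closed subgroup of $GL_d(\Bbbk)$, where $\Bbbk$ is a local field, and let $\mathcal A$ be the linear span of $H$. If $g$ runs through a set of elements normalizing $H$ for which the laws $g\mu g^{-1}$ are tight, then the maps $a\mapsto gag^{-1}$ are uniformly bounded on $\mathcal A$.
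\end{lemma}

\begin{proof}
Let $E$ be the span of $\supp\mu$. If the restrictions to $E$ were unbounded, a sequence $T_j$ of them would satisfy $T_j/c_j\to T\ne0$ for some scalars with $|c_j|\to\infty$. Then $T_jh\to\infty$ on the set $E\setminus\ker T$, which has positive measure. This contradicts tightness. The unital algebra generated by $E$ is closed and contains the inverses of its invertible elements, so it equals $\mathcal A$. Hence $\mathcal A$ is spanned by finitely many products of elements of $E$, and the bound extends to it.
\end{proof}

Now let $G$ be totally disconnected. Its compact open subgroups form a base at $1$, and those containing a given compact subgroup form a base of neighbourhoods of that subgroup. We give $\Aut H$ its usual topology, in which the stabilizers of finitely many compact open sets form a base at $\id$. Note that these neighbourhoods are subgroups. The group $\Aut H$ is metrizable, it acts continuously on $H$ and $P(H)$, and $h\mapsto\iota_h$ is continuous.

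\begin{definition}
A totally disconnected locally compact group $G$ is \emph{rigid} if the following holds for every $\mu\in P(G)$. Whenever $A=A^{-1}\subseteq G$ normalizes $H$ and $\{g\mu g^{-1}:g\in A\}$ is tight, the maps $\iota_g$, $g\in A$, are equicontinuous on $H$.
\end{definition}

\begin{proposition}\label{rigid}
The following groups are rigid: groups with a base of open normal subgroups, in particular discrete groups; $GL_d(\Bbbk)$ for every non-archimedean local field $\Bbbk$; all $p$-adic Lie groups; closed subgroups and finite products of rigid groups. In a rigid group the sets $\{\iota_g:g\in A\}$ of the definition are bounded in $\Aut H$.
\end{proposition}

\begin{proof}
The first case and the case of closed subgroups are immediate. Products are handled by projecting $\mu$ to the factors. For $GL_d(\Bbbk)$, Lemma \ref{linear} gives $\|\iota_g(h)-1\|\le C\|h-1\|$.

Let $G$, and hence $H$, be a $p$-adic Lie group. Then $H$ has an open powerful pro-$p$ subgroup $W$ with topological generators $u_1,\dots,u_d$. The Frattini subgroup $\Phi$ of $W$ is open, any elements $u_j'\in u_j\Phi$ also generate $W$, and their $p^r$-th powers generate the open subgroup $W^{p^r}$ \cite[Chapters 1, 3, 8]{DDMS}. Let $\check\mu$ be the image of $\mu$ under inversion. The law $\rho=\sum_{n\ge1}4^{-n}(\mu+\check\mu)^n$ has support $H$, and the laws $\iota_g(\rho)$, $g\in A$, are tight. So there is a compact $B\subseteq H$ such that for every $g\in A$ we can find $u_j'\in u_j\Phi$ with $\iota_g(u_j')\in B$ for all $j$.

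These images lie in the set $B'$ of those elements of $B$ which generate bounded subgroups. By a theorem of Willis \cite{Wi}, such elements form a closed subset of any totally disconnected locally compact group, so $B'$ is compact. Given an open subgroup $U$ of $H$, the increasing open sets $\{h:h^{n!}\in U\}$ cover $B'$. Hence $h^m\in U$ for one $m$ and all $h\in B'$. If $p^r$ is the largest power of $p$ dividing $m$, it follows that $\iota_g(W^{p^r})\subseteq U$ for all $g\in A$. This is equicontinuity.

For the last assertion take compact open subgroups $U,V$ of $H$ with $\iota_g(V)\subseteq U$ for all $g\in A$. If $h\in\supp\mu$, then $\mu(hV)>0$, so all the cosets $\iota_g(h)U$ meet one compact set. The elements $h$ with $\{\iota_g(h):g\in A\}$ bounded thus form a subgroup containing $V$ and $\supp\mu$, which must be $H$. Since $A=A^{-1}$, Ascoli's theorem shows that any sequence $\iota_{g_i}$ has a limit, uniformly on compact sets and together with the inverses. This is convergence in $\Aut H$.
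\end{proof}

Consider the topological monoid $\mathcal M=P(H)\times\Aut H$ with the product and the equivalence relation
\[
(\kappa,\alpha)(\kappa',\alpha')=(\kappa\,\alpha(\kappa'),\alpha\alpha'),\qquad
(\kappa,\alpha)\sim(\kappa h^{-1},\iota_h\alpha),\quad h\in H.
\]
Changing the two factors by $h$ and $h'$ changes their product by $h\alpha(h')$, so $\sim$ is a congruence. The quotient map is open, as $\sim$ comes from a group action. The relation is closed, since convergence of both $\kappa_j$ and $\kappa_jh_j^{-1}$ forces the $h_j$ to be bounded. Hence $\mathcal S=\mathcal M/{\sim}$ is a Hausdorff topological monoid.

A law $\rho$ carried by a coset $gH$, where $g$ normalizes $H$, is represented in $\mathcal S$ by the class
\[
[\rho]=[\rho g^{-1},\iota_g].
\]
This does not depend on the choice of $g$ in the coset, and $[\rho\sigma]=[\rho][\sigma]$. The representation forgets translations by elements centralizing $H$. If $G$ is rigid, Lemma \ref{centres} and Proposition \ref{rigid} show that all the pairs $(\nu^kg_k^{-1},\iota_{g_k})$ lie in one compact set $\mathcal C\subseteq\mathcal M$.

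\begin{theorem}\label{roots}
Let $G$ be rigid, and let $\nu_i^{n_i}=\mu$ with $n_i=i!$. There are a compact subgroup $F\subseteq H$, divisors $N_i$ of $n_i$, and elements $x_i$ of the cosets of $H$ carrying $\lambda_i=\nu_i^{n_i/N_i}$, such that, with $\kappa_{i,j}=\lambda_i^jx_i^{-j}\in P(H)$:
\begin{enumerate}
\item[(a)] every positive integer divides almost all $N_i$;
\item[(b)] $\kappa_{i,1}\to\omega_F$ and $\iota_{x_i}\to\id$;
\item[(c)] if $1\le j_i=o(N_i)$ and $U\supseteq F$ is a compact open subgroup of $H$, then $\lim\kappa_{i,j_i}(U)$ is $0$ or $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal S_0$ be the set of all limits $\lim[\nu_i]^{k_i}$ with $0\le k_i\le n_i$ and $k_i=o(n_i)$. It is a commutative semigroup contained in the image of $\mathcal C$, which is compact and has a compatible metric $D$. It is also closed. Indeed, for $s$ in its closure choose $k_i$ minimizing $k/n_i+D([\nu_i]^k,s)$ over $0\le k\le n_i$. The limit of these minima is at most $D(s',s)$ for every $s'\in\mathcal S_0$, so it is zero.

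The minimal ideal of a compact commutative semigroup is a compact group. Denote that of $\mathcal S_0$ by $\mathcal G$, and its identity by $\varepsilon=\lim[\nu_i]^{k_i^0}$. Then $\mathcal G=\varepsilon\mathcal S_0$, and so
\begin{equation}\label{ideal}
\lim[\nu_i]^{k_i}\in\mathcal G\qquad\text{whenever } k_i^0\le k_i=o(n_i).
\end{equation}
Write $\varepsilon=[\kappa,\alpha]$. The equation $\varepsilon^2=\varepsilon$ says that $\alpha=\iota_h$ and $\kappa h\kappa=\kappa$ for some $h\in H$. Thus $\kappa h$ is an idempotent law, hence the Haar measure of a compact subgroup $F$, and $\varepsilon=[\omega_F,\id]$.

Let $s\in\mathcal G$, and choose a representative $(\kappa,\alpha)$ with $1\in\supp\kappa$. From $\varepsilon s=s$ we see that $\kappa$ is left $F$-invariant. From $ss^{-1}=\varepsilon$ we see that its support lies in one right coset of $F$. Hence $\kappa=\omega_F$, and then $s\varepsilon=s$ gives $\alpha(F)\subseteq F$. It follows that
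\[
\Delta=\{\alpha\in\Aut H:[\omega_F,\alpha]\in\mathcal G\}
\]
is a closed subsemigroup of $\Aut H$ which maps homomorphically onto $\mathcal G$. It is compact, because the elements $h$ which change a pair in $\mathcal C$ into a pair $(\omega_F,\alpha)$ are bounded. A compact subsemigroup of a topological group is a subgroup. Since $\Aut H$ has a base of open subgroups, $\Delta$ is profinite, and so is $\mathcal G$.

Let $r_i$ be the largest $r$ such that $(r!)^2$ divides $n_i$ and $(r!)^2k_i^0\le n_i$. Put $N_i=r_i!$. Then $r_i\to\infty$, which gives (a). For fixed $m$ and almost all $i$, the number $n_i/(mN_i)$ is an integer not less than $k_i^0$. By \eqref{ideal}, $\lim[\lambda_i]$ is an $m$-th power in $\mathcal G$ for every $m$. In a profinite group only the identity has this property. So $\lim[\lambda_i]=[\omega_F,\id]$, and multiplying the centres of the $\lambda_i$ on the left by one fixed element of $H$ gives $x_i$ satisfying (b).

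For (c), Lemma \ref{centres} and \eqref{ideal} allow us to write $\kappa_{i,j_i}=\rho_ih_i$ with $\rho_i\to\omega_F$ and $h_i\in H$. If $\lim\kappa_{i,j_i}(U)>0$, then the $h_i$ have a limit $h$, and $\kappa_{i,j_i}\to\omega_Fh$. The coset $Fh$ is either contained in $U$ or disjoint from it.
\end{proof}

\section{Decomposition of infinitely divisible laws}

We keep the notation of Theorem \ref{roots} and put $\kappa_i=\kappa_{i,1}$, $\alpha_i=\iota_{x_i}$. The letter $U$ now denotes compact open subgroups of $H$ containing $F$. We have
\begin{equation}\label{cocycle}
\kappa_{i,j}=\kappa_i\,\alpha_i(\kappa_i)\cdots\alpha_i^{j-1}(\kappa_i),\qquad
\kappa_{i,j+j'}=\kappa_{i,j}\,\alpha_i^j(\kappa_{i,j'}).
\end{equation}
Any given compact open set is fixed by $\alpha_i$, and hence by all its powers, for almost all $i$. We regard $\kappa_i$ as the law of an increment over the time $\dd t=1/N_i$.

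\begin{definition}
Let $\mathcal D$ be the $*$-algebra of locally constant complex functions on $H$ which vanish on $F$ and are constant outside a compact set. The \emph{It\^{o} algebra of the roots} is $\mathbb{C}d_t\oplus\mathcal D$, where $d_t$ annihilates every element and
\[
a\cdot b=l(ab)\,d_t+ab,\qquad l(a)=\lim N_i\int a\,\dd\kappa_i\qquad(a,b\in\mathcal D).
\]
\end{definition}

Let $e_U\in\mathcal D$ be the indicator of $H\setminus U$. Each $a\in\mathcal D$ satisfies $a=ae_U$ for some $U$. In the terms of \cite{Be}, $e_U$ is a quotient identity of $\mathbb{C}d_t\oplus e_U\mathcal D$, and the Brownian component $a-ae_U$ of $a$ vanishes. Positivity gives $|l(a)|\le\|a\|_\infty\,l(e_U)$. So the definition makes sense, and describes pure Poisson noise, once these identities are known to have finite means.

\begin{proposition}\label{finite}
The number $c_U=l(e_U)$ is finite for every $U$.
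\end{proposition}

\begin{proof}
Put $q_i=\kappa_i(H\setminus U)$, so that $q_i\to0$. By \eqref{cocycle}, for almost all $i$ and every $j$ the law $\kappa_{i,j}$ is that of a product of $j$ independent factors, each lying outside $U$ with probability $q_i$. The product is in $U$ if no factor is outside $U$, and it is outside $U$ if exactly one factor is. Hence
\begin{equation}\label{jumps}
(1-q_i)^j\le\kappa_{i,j}(U)\le1-jq_i(1-q_i)^{j-1}.
\end{equation}
If $N_iq_i\to\infty$, then $j_i=\lceil1/q_i\rceil=o(N_i)$, and $\lim\kappa_{i,j_i}(U)$ lies between $\mathrm{e}^{-1}$ and $1-\mathrm{e}^{-1}$. This contradicts Theorem \ref{roots}(c).
\end{proof}

\begin{theorem}\label{main}
Let $\mu$ be an infinitely divisible law on a rigid group, for instance on a discrete group or a $p$-adic Lie group. Then
\[
\mu=z\mu_1,
\]
where $z$ is central in $H$ and $(\mu_t)_{t\ge0}$ is a continuous convolution semigroup on $H$ with $\mu_0=\omega_F$. There is a positive measure $\eta$ on $H\setminus F$, finite outside every neighbourhood of $F$, such that
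\begin{equation}\label{LK}
\frac{\dd}{\dd t}\int\varphi\,\dd\mu_t\,\Big|_{t=0}=\int\bigl(\varphi(h)-\varphi(1)\bigr)\,\eta(\dd h)
\end{equation}
for all locally constant $F$-bi-invariant $\varphi$ of compact support. Moreover, in the notation of Theorem \ref{roots}, $z=\lim x_i^{N_i}$, and the laws $\kappa_{i,j}$ with $j\le N_i$ form a tight family for $i$ in a set of the ultrafilter.
\end{theorem}

\begin{proof}
Fix one $U$. By \eqref{jumps} and Proposition \ref{finite} we may assume that $\kappa_{i,j}(U)\ge\frac12\mathrm{e}^{-c_U}$ for all $i$ and all $j\le N_i$. By Lemma \ref{centres} these laws are right translates of a tight family. The translating elements are therefore bounded, and the $\kappa_{i,j}$ are tight. In particular $\kappa_{i,N_i}=\mu x_i^{-N_i}$ shows that the elements $x_i^{N_i}\in H$ have a limit $z$. It is central because $\iota_z=\lim\alpha_i^{N_i}=\id$. The identity $\kappa_{i,j+N_i}=\mu\kappa_{i,j}x_i^{-N_i}$ extends tightness to $j\le mN_i$ for any fixed $m$.

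Since $\alpha_i^{j_i}\to\id$ for every sequence $j_i$, formula \eqref{cocycle} gives
\[
\lim\kappa_{i,j_i+j_i'}=(\lim\kappa_{i,j_i})(\lim\kappa_{i,j_i'})
\]
whenever $j_i/N_i$ and $j'_i/N_i$ are bounded. As $\kappa_i\to\omega_F$, the limit of $\kappa_{i,j_i}$ with $j_i\ge1$ is $F$-bi-invariant and does not change when $j_i$ is increased by one. Thus
\[
\mu_t=\lim\kappa_{i,\lfloor tN_i\rfloor+1}
\]
is a convolution semigroup with $\mu_0=\omega_F$ and $\mu_1=\mu z^{-1}$. By \eqref{jumps}, $\mu_t(H\setminus U)\le tc_U$ for every $U$.

If $C$ is compact and open, then $\mu_t(C)=\int\psi\,\dd\mu_t$ with $\psi(h)=\omega_F(h^{-1}C)$. The function $\psi$ is right invariant under $F$ and under an open subgroup, hence under some $U$. Therefore $|\mu_{t+s}(C)-\mu_t(C)|\le sc_U$, and the semigroup is continuous.

On the compactly supported elements of $\mathcal D$ the positive functional $l$ is given by a Radon measure $\eta$ on $H\setminus F$. Let $C\supseteq U$ be compact and $U$-bi-invariant. If exactly one factor in \eqref{cocycle} is outside $U$, and that factor is outside $C$, then so is the product. Taking $j=N_i$ we obtain
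\[
l(1_{H\setminus C})\le\mathrm{e}^{c_U}\mu_1(H\setminus C).
\]
The right side tends to zero as $C$ increases to $H$. So $\eta$ represents $l$ on all of $\mathcal D$, and $\eta(H\setminus U)=c_U$.

Finally, a function $\varphi$ as in \eqref{LK} is bi-invariant under some $U$, and $a=\varphi-\varphi(1)\in\mathcal D$ is $\alpha_i$-invariant for almost all $i$. Separating the cases of no factor, one factor and at least two factors outside $U$, we find
\[
\Bigl|\int a\,\dd\mu_t-t\,\mathrm{e}^{-tc_U}l(a)\Bigr|\le\|a\|_\infty(tc_U)^2 .
\]
This gives \eqref{LK}.
\end{proof}

Call an element of a group \emph{divisible} if it has roots of all orders in that group, and write $N_G(K)$ for the normalizer of $K$.

\begin{corollary}\label{criterion}
A rigid group $G$ has the embedding property if and only if, for every compact subgroup $K$, the identity is the only divisible element of $N_G(K)/K$.
\end{corollary}

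\begin{proof}
For each $U$ and almost all $i$ we have $x_i\in N_G(U)$ and $x_i^{N_i}\in zU$. So $zU$ is divisible in $N_G(U)/U$. Under the stated condition $z\in\bigcap U=F$, and $\mu=\mu_1$.

Conversely, let $(\rho_t)$ be any continuous convolution semigroup on a totally disconnected group, with $\rho_0=\omega_L$. For each compact open subgroup $V\supseteq L$ we have $\rho_1(V)\ge\rho_{1/n}(V)^n>0$ when $n$ is large. Thus $\supp\rho_1$ meets $L$, and being $L$-invariant it contains $1$. If $aK\ne K$ is divisible in $N_G(K)/K$, the law $a\omega_K$ is therefore infinitely divisible but not embeddable.
\end{proof}

\section{Discrete and linear groups}

It remains to identify the translation $z$. We do this first for discrete groups, and then for linear groups, where in the real case the discrete result is applied to the group of components.

\subsection{Discrete groups}

No countability assumption is needed here, since the supports of a sequence of roots generate a countable subgroup.

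\begin{theorem}\label{discrete}
Every infinitely divisible law on a discrete group $G$ has the form \eqref{poisson}, with $F$ and $\eta$ carried by $H$. The element $z$ is central in $H$ and divisible in the centralizer in $G$ of each finite subset of $H$. Consequently, $G$ has the embedding property if and only if its only divisible element is the identity.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main}. For almost all $i$ we have $x_i^{N_i}=z$, and $x_i$ commutes with a given finite subset of $H$. With Theorem \ref{roots}(a) this proves the assertion on $z$.

We may now take $U=F$. With $c=c_F$ we have $\|\mu_t-\omega_F\|_1\le2ct$. So $\mu_t=\exp(tA)$ in the Banach algebra $\omega_F\ell^1(H)\omega_F$, whose unit is $\omega_F$. Formula \eqref{LK} for the indicators of double cosets gives $A=\omega_F\eta\omega_F-c\,\omega_F$. Replacing $\eta$ by $\omega_F\eta\omega_F$ we obtain \eqref{poisson}.

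If the identity is the only divisible element, then $z=1$. Any other divisible element is a non-embeddable infinitely divisible point mass.
\end{proof}

\begin{corollary}
On a residually finite group, on a finitely generated linear group over any field, and on a subgroup of a hyperbolic group, every infinitely divisible law is compound Poisson, that is, of the form \eqref{poisson} with $z=1$.
\end{corollary}

\begin{proof}
A divisible element is trivial in every finite quotient, and finitely generated linear groups are residually finite by Malcev's theorem. In a hyperbolic group the stable lengths of elements of infinite order are bounded away from zero, and the orders of torsion elements divide a fixed $m$ \cite[III.$\Gamma$.3]{BH}. So a divisible element has finite order, and being an $m$-th power it is trivial.
\end{proof}

\subsection{Linear groups}

Over $\mathbb{Q}_p$ the translation cannot be omitted, as unipotent point masses show. In positive characteristic it disappears.

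\begin{theorem}\label{charp}
If $\Bbbk$ is a local field of characteristic $p>0$, every closed subgroup of $GL_d(\Bbbk)$ has the embedding property.
\end{theorem}

\begin{proof}
We show that $z=\lim x_i^{N_i}$ is $1$. The eigenvalues of $x_i$ lie in extensions of $\Bbbk$ of degree at most $d$, so their absolute values lie in a fixed discrete group. Since $x_i^{N_i}$ converges, these absolute values are $1$ for almost all $i$. Fix a power $q\ge d$ of $p$. As the residue degrees are bounded, there is a multiple $m$ of $q$, independent of $i$, such that $y_i=x_i^m$ is diagonalizable over $\overline{\Bbbk}$ and its eigenvalues are principal units.

Put $M_i=N_i/m$. In characteristic $p$ the principal units form a torsion-free group, so distinct eigenvalues of $y_i$ have distinct $M_i$-th powers. By interpolation $y_i$ is a polynomial over $\overline{\Bbbk}$ in $y_i^{M_i}\in H$. Having entries in $\Bbbk$, it belongs to the span $\mathcal A$ of $H$.

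Let $\mathcal Z$ be the centre of $\mathcal A$. Every $b\in y_i\mathcal Z$ satisfies $ba=(y_iay_i^{-1})b$ for $a\in\mathcal A$, and $y_iay_i^{-1}\to a$. So the limit of the subspaces $y_i\mathcal Z$ in the Grassmannian is contained in $\mathcal Z$, and equals it by dimension. Hence $y_i=c_ib_i$ with $c_i\in\mathcal Z$ and $b_i\to1$. By the ultrametric inequality $b_i^{M_i}\to1$, and thus $c_i^{M_i}\to z$.

Over a suitable finite extension $\Bbbk'$, the algebra $\mathcal Z$ has characters $\chi_r$ and orthogonal idempotents $f_r$ with sum $1$ such that $c-\sum_r\chi_r(c)f_r$ is nilpotent for all $c\in\mathcal Z$. When $q$ divides $M_i$, this gives $c_i^{M_i}=\sum_r\chi_r(c_i)^{M_i}f_r$. The multiplicative group of $\Bbbk'$ is the product of $\mathbb{Z}$ and a profinite group, so its open subgroups of finite index intersect trivially. Each of them contains almost all $\chi_r(c_i)^{M_i}$. These numbers converge to $\chi_r(z)\ne0$, so their limit is $1$. Hence $z=\sum_r f_r=1$.
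\end{proof}

In the real case the new step is the control of the components by Theorem \ref{main}. After it we adapt the method of Dani and McCrudden \cite{DM92,DM07}, conjugating the roots by elements which centralize $H$. We use the following standard facts, in which the superscript $0$ denotes the identity component in the ordinary topology.

\begin{enumerate}
\item[(A)] Real algebraic groups have finitely many components, and their images under algebraic homomorphisms are closed. The Lie algebra of a connected linear Lie group and that of its Zariski closure have the same derived algebra (Chevalley).
\item[(B)] If $K$ is a compact subgroup of a Lie group and $W$ is a neighbourhood of $1$, then every compact subgroup in a small enough neighbourhood of $K$ is conjugated into $K$ by an element of $W$ \cite[\S5.3]{MZ}.
\item[(C)] If $R$ is a closed connected normal subgroup of a Lie group $S$ and $S/R$ is compact, then $S=RK$ for a compact subgroup $K$ into which all compact subgroups of $S$ can be conjugated \cite[XV.3]{Ho}.
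\item[(D)] If $(\rho_r)$, $r\in\mathbb{Q}_{>0}$, is a convolution semigroup on a Lie group and $\{\rho_r:r\le1\}$ is tight, then $\rho_1$ is embeddable.
\end{enumerate}

Fact (D) is the classical embedding theorem, see \cite[Chapter III]{He}. It also follows from Yuan's theorem \cite{Yu} that a strongly root compact element of a Hausdorff topological semigroup lies on a one-parameter semigroup when the compact connected subgroups are arcwise connected. One applies this to the closure of $\{(r,\rho_r)\}$, whose compact subgroups embed in Lie groups of the form $N_G(F)/F$.

\begin{theorem}\label{real}
Every compactly generated closed subgroup $G$ of $GL_d(\mathbb{R})$ has the embedding property.
\end{theorem}

\begin{proof}
Let $L$ be the Zariski closure of $G^0$ in $GL_d(\mathbb{R})$. By (A) the Lie algebras satisfy $[\mathfrak l,\mathfrak l]\subseteq\mathfrak g$. The discrete group $\Gamma=G/G^0$ is finitely generated. Its normal subgroup $\Gamma_1=(G\cap L)/G^0$ contains with finite index a discrete subgroup of the connected abelian Lie group $L^0/G^0$, and such a subgroup is finitely generated. The quotient $\Gamma/\Gamma_1$ is a finitely generated linear group in characteristic zero. By the theorems of Malcev and Selberg, both $\Gamma_1$ and $\Gamma/\Gamma_1$ are residually finite and have torsion of bounded order.

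Let $\nu_i^{i!}=\mu$, and apply Theorems \ref{roots} and \ref{main} to the images of these laws in $\Gamma$. We obtain $x_i,z\in\Gamma$ with $x_i^{N_i}=z$. The image of $z$ in $\Gamma/\Gamma_1$ is divisible, hence trivial, so a fixed power of each $x_i$ lies in $\Gamma_1$. Repeating the argument in $\Gamma_1$ gives $z=1$ and $x_i^m=1$ for a fixed $m$.

Replace $\lambda_i=\nu_i^{i!/N_i}$ by $\lambda_i^m$, and $N_i$ by $N_i/m$. The images in $\Gamma$ of the laws $\lambda_i^j$, $j\le N_i$, are now tight and carried by the image of $H$. Multiplying their centres on the left by elements of a finite subset of $H$, we may take these centres $g_j$ in $G^0$.

We now suppress $i$; all bounds are uniform in it, and indices are read modulo $N$. The laws $\lambda^jg_j^{-1}$ are tight. By Lemma \ref{linear}, conjugation by $g_j^{\pm1}$ is bounded on the span $\mathcal A$ of $H$. So the laws $\lambda^j\lambda^k(g_jg_k)^{-1}$ are tight too, and
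\begin{equation}\label{quasi}
\text{the elements } g_jg_kg_{j+k}^{-1}\text{ are bounded in } H.
\end{equation}

Let $\mathcal A'$ and $\mathcal A''$ be the commutant and bicommutant of $\mathcal A$. Let $P$ be the normalizer of $\mathcal A$ in $L$, and put $M=L\cap\mathcal A'$ and $J=M\cap\mathcal A''$. These are algebraic groups. The kernels of the conjugation actions of $P$ on $\mathcal A$ and on $\mathcal A\oplus\mathcal A'$ are $M$ and $J$ respectively, and $J$ is abelian. By (A), the $g_j$ are bounded modulo $M^0$.

Let $\pi$ be the action of $P$ on $\mathcal A'$, and put $Q=\pi(P)$, $R=\pi(M^0)$. Since $H$ acts trivially on $\mathcal A'$, the elements $\pi(g_j)=\pi(g_1)^j$ form a finite group $\Phi$, bounded modulo $R$. The images of these groups in $Q/R$ converge in the Hausdorff metric to a compact subgroup $S/R$. By (B), $b^{-1}\Phi b\subseteq S$ with $b\in Q$ bounded. By (C), $b^{-1}\Phi b\subseteq rKr^{-1}$ with $r\in R$ and a fixed compact group $K$. Choose $y\in M^0$ with $\pi(y)=brb^{-1}$. Then the elements $a_j=y^{-1}g_jy$ and their inverses act boundedly on both $\mathcal A$ and $\mathcal A'$. By (A), $a_j=c_jb_j$ with $c_j\in J^0$ and $b_j\in P$ bounded.

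Let $\beta$ be conjugation by $a_1$ on $J^0$, so that $b_j$ acts there as $\beta^j$. In the vector group obtained from $J^0$ by factoring out its maximal compact subgroup, \eqref{quasi} says that $c_j+\beta^jc_k-c_{j+k}$ is bounded. Averaging over $k$ shows that $c_j+\beta^jc-c$ is bounded, where $c$ is the mean of the $c_k$. Lift $c$ to $J^0$. Then $c^{-1}a_jc=c^{-1}c_j\beta^j(c)b_j$ is bounded. After replacing $y$ by $yc$, the $a_j$ themselves are bounded.

It remains to move $y$ into $G$. The element $a_1\in L^0$ acts with finite order on the Lie algebra $\mathfrak m$ of $M$, and trivially on $\mathfrak l/\mathfrak g$. Hence $\mathfrak m$ is the sum of the ideal $\mathfrak m\cap\mathfrak g$ and the subalgebra fixed by $a_1$. So $y=y_1y_2$, where $y_1\in M\cap G^0$ and $y_2\in M$ commutes with $a_1$. Then $y_2$ commutes with every $a_j\in a_1^jH$, and $y_1^{-1}g_jy_1=a_j$.

Thus $\sigma=y_1^{-1}\lambda y_1$ is an $N$-th root of $\mu$ on $G$, and its powers $\sigma^j=(\lambda^jg_j^{-1})a_j$, $j<N$, are tight. The limits $\rho_r=\lim\sigma_i^{rN_i}$ satisfy the hypotheses of (D), with $\rho_1=\mu$.
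\end{proof}

Neither rigidity in Theorem \ref{main} nor compact generation in Theorem \ref{real} can be dropped. In both examples it suffices to consider left translates, since $g\mu g'$ is conjugate to $g'g\mu$.

\begin{example}
Let the discrete group $\Lambda=\mathbb{Q}/\mathbb{Z}$ act by shifts on the compact group $K=(\mathbb{Z}/3)^{\Lambda}$, and put $G=K\rtimes\Lambda$. Let $\mu$ be the law on $K$ under which the coordinates are independent and uniform on $\{0,1\}$. Let $\kappa_n$ be obtained from $\mu$ by setting the coordinates outside $[0,1/n)$ to zero, and let $x_n=1/n\in\Lambda$. Then $(\kappa_nx_n)^n=\mu$.

Suppose that $g\mu=\mu_1$ for a continuous semigroup. The images of the $\mu_t$ in $\Lambda$ are point masses depending continuously on $t$, so they are trivial. Hence $g\in K$ and the semigroup lives on $K$. One coordinate then gives an embeddable law on $\mathbb{Z}/3$ supported on two points. This is impossible, since by \eqref{poisson} the support of such a law is a subgroup.
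\end{example}

\begin{example}
Let $\mathbb{H}=\mathbb{C}\times\mathbb{R}$ be the Heisenberg group,
\[
(\zeta,w)(\zeta',w')=(\zeta+\zeta',\,w+w'+\tfrac12\zeta\wedge\zeta'),\qquad\zeta\wedge\zeta'=\operatorname{Im}\bar\zeta\zeta',
\]
on which the circle $\mathbb{T}$ acts by rotating $\zeta$. The semidirect product consists of the triangular matrices
\[
\begin{bmatrix}1&-\bar\zeta u&-\frac12|\zeta|^2-2\mathrm{i}w\\0&u&\zeta\\0&0&1\end{bmatrix},\qquad|u|=1,
\]
which are pseudo-unitary in the Minkowski space of \cite{Be}.

In the hyperbolic plane choose disjoint closed half-planes $D_n$, $n\ge2$, all missing a fixed disc. Let $\gamma_n$ be a rotation through $2\pi/n$ about a point so deep in $D_n$ that its nontrivial powers map the complement of $D_n$ into $D_n$. By the ping-pong argument the $\gamma_n$ generate a discrete subgroup $\Gamma\subseteq PSL_2(\mathbb{R})$, the free product of the groups $\mathbb{Z}/n$. Let $\gamma_n$ act on $\mathbb{H}$ as $\mathrm{e}^{2\pi\mathrm{i}/n}$. Then $G=\mathbb{H}\rtimes\Gamma$ is closed in $(\mathbb{H}\rtimes\mathbb{T})\times PSL_2(\mathbb{R})$, and hence in $GL_9(\mathbb{R})$.

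For a standard real Brownian motion $B$ put
\[
Z_t=\sqrt2\int_0^t\mathrm{e}^{2\pi\mathrm{i}s}\dd B_s,\qquad
W_t=\frac12\int_0^tZ\wedge\dd Z=\iint_{r<s<t}\sin2\pi(s-r)\,\dd B_r\dd B_s .
\]
Let $\kappa_t$ be the law of $(Z_t,W_t)$, and $\mu=\kappa_1$. The group increment over $[s,s+t]$ is independent of the past and has the law $\kappa_t$ rotated by $\mathrm{e}^{2\pi\mathrm{i}s}$. Hence $(\kappa_{1/n}\gamma_n)^n=\mu$, and $\mu$ is infinitely divisible on $G$.

The vector $Z_1$ is standard Gaussian in $\mathbb{R}^2$. The variable $W_1$ is orthogonal to the affine functions of $Z_1$, and $\mathbb{E}W_1^2=1/4$. The third moment of a double Wiener integral with symmetric kernel $k$ is $8\operatorname{Tr}k^3$. Here $k(r,s)=\frac12\sin2\pi|s-r|$, which gives
\begin{align*}
\mathbb{E}W_1^3&=\frac32\iiint_{r<s<t<1}\bigl(\sin4\pi(s-r)+\sin4\pi(t-s)-\sin4\pi(t-r)\bigr)\,\dd r\,\dd s\,\dd t\\
&=\frac32\int_0^1\bigl((1-v)^2-v(1-v)\bigr)\sin4\pi v\,\dd v=\frac{3}{8\pi}.
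\end{align*}

Suppose that $g\mu$ is embeddable. As in the first example, $g\in\mathbb{H}$ and the semigroup lives on $\mathbb{H}$, which has no nontrivial compact subgroup. Let $(Z',W')$ be the corresponding L\'{e}vy process. Since $Z_1'$ is a shifted standard Gaussian vector, $Z'_t=bt+X_t$ for a standard planar Brownian motion $X$. Put $Y_t=W'_t-\frac12\int_0^tZ'\wedge\dd Z'$. Then $(X,Y)$ is a square integrable L\'{e}vy process in $\mathbb{R}^3$, and
\[
W'_1=A+R,\qquad A=\frac12\int_0^1X\wedge\dd X,\qquad R=Y_1+\int_0^1(t-\tfrac12)\,b\wedge\dd X_t .
\]
The predictable brackets of $(X,Y)$ are constant multiples of $t$, and $X$ has mean zero. So $A$ is orthogonal to $R$ and to the affine functions of $Z_1'$. Also $\mathbb{E}A^2=1/4$.

Subtract from $W_1'$ its orthogonal projection onto the affine functions of $Z_1'$. The result is $A+R'$ with $R'$ orthogonal to $A$. It has the law of $W_1$, because a translation changes the last coordinate by an affine function of the first. Comparing variances gives $R'=0$. But $A$ is symmetric, whereas $\mathbb{E}W_1^3\ne0$. Thus no translate of $\mu$ is embeddable in $G$.
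\end{example}

\begin{thebibliography}{99}
\bibitem{Be} Belavkin, V. P. On quantum It\^{o} algebras and their decompositions. Lett. Math. Phys., \textbf{45}, pp. 131--145, 1998.

\bibitem{Bo} B\"{o}ge, W. \"{U}ber die Charakterisierung unendlich teilbarer Wahrscheinlichkeitsverteilungen. J. Reine Angew. Math., \textbf{201}, pp. 150--156, 1959.

\bibitem{BH} Bridson, M. R. and Haefliger, A. Metric Spaces of Non-Positive Curvature. Springer, 1999.

\bibitem{DGS} Dani, S. G., Guivarc'h, Y. and Shah, R. On the embeddability of certain infinitely divisible probability measures on Lie groups. Math. Z., \textbf{272}, pp. 361--379, 2012; arXiv:1102.1639.

\bibitem{DM92} Dani, S. G. and McCrudden, M. Embeddability of infinitely divisible distributions on linear Lie groups. Invent. Math., \textbf{110}, pp. 237--261, 1992.

\bibitem{DM96} Dani, S. G. and McCrudden, M. Infinitely divisible probabilities on discrete linear groups. J. Theoret. Probab., \textbf{9}, pp. 215--229, 1996.

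\bibitem{DM07} Dani, S. G. and McCrudden, M. Convolution roots and embeddings of probability measures on Lie groups. Adv. Math., \textbf{209}, pp. 198--211, 2007.

\bibitem{DS} Dani, S. G. and Shah, R. On infinitely divisible measures on certain finitely generated groups. Math. Z., \textbf{212}, pp. 631--636, 1993.

\bibitem{DDMS} Dixon, J. D., du Sautoy, M. P. F., Mann, A. and Segal, D. Analytic Pro-$p$ Groups, 2nd ed. Cambridge University Press, 1999.

\bibitem{He} Heyer, H. Probability Measures on Locally Compact Groups. Springer, 1977.

\bibitem{Ho} Hochschild, G. The Structure of Lie Groups. Holden-Day, 1965.

\bibitem{MW} McCrudden, M. and Walker, S. Infinitely divisible probabilities on linear $p$-adic groups. Proc. Indian Acad. Sci. Math. Sci., \textbf{109}, pp. 299--302, 1999.

\bibitem{MZ} Montgomery, D. and Zippin, L. Topological Transformation Groups. Interscience, 1955.

\bibitem{Pa} Parthasarathy, K. R. On the imbedding of an infinitely divisible distribution in a one-parameter convolution semigroup. Theory Probab. Appl., \textbf{12}, pp. 373--380, 1967.

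\bibitem{Sh} Shah, R. Infinitely divisible measures on $p$-adic groups. J. Theoret. Probab., \textbf{4}, pp. 391--405, 1991.

\bibitem{Wi} Willis, G. Totally disconnected groups and proofs of conjectures of Hofmann and Mukherjea. Bull. Austral. Math. Soc., \textbf{51}, pp. 489--494, 1995.

\bibitem{Yu} Yuan, J. On the construction of one-parameter semigroups in topological semigroups. Pacific J. Math., \textbf{65}, pp. 285--292, 1976.
\end{thebibliography}
\end{document}
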